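\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{main:dichotomy}{Theorem~\ref{thrm:dichotomy}}
\newtheorem*{main:mcduff}{Theorem~\ref{thrm:mcduff}}
\newtheorem*{main:non}{Theorem~\ref{thrm:non}}
\newtheorem*{main:amenable}{Theorem~\ref{thrm:amenable}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clone}{\kappa}
\newcommand{\vN}{\mathcal{L}}
\newcommand{\Thomp}{\mathscr{T}}
\newcommand{\Thkern}{\mathscr{K}}
\newcommand{\Thnorm}{\mathscr{N}}
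\newcommand{\Cantor}{\mathfrak{C}}
\newcommand{\Mid}{\mathfrak{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\numberwithin{equation}{section}

\begin{document}

\title[McDuff factors from cloning systems]{Which Thompson-like groups from cloning systems yield McDuff factors?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bashwinger and Zaremsky gave sufficient conditions on a $d$-ary cloning system for the von Neumann algebra of its Thompson-like group $\Thomp_d(G_*)$ to be a McDuff factor. We give necessary and sufficient conditions. Call the system ``peripheral'' if its permutations always fix the first leaf, always fix the last leaf, or always preserve the pair of them. We prove that every uniform, peripheral system yields a McDuff algebra, and that no diverse, non-peripheral system yields an inner amenable group. Full compatibility is never needed. Thus for uniform, diverse systems the McDuff property, property Gamma and inner amenability are each equivalent to being peripheral. In particular the braided Thompson group $bV$ is not inner amenable. For an arbitrary cloning system on amenable groups with $\Thomp_d(G_*)$ ICC, we characterize all three properties in terms of centralizers.
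\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The purpose of this paper is to decide when the group von Neumann algebra of a Thompson-like group $\Thomp_d(G_*)$ is a McDuff factor. These groups are built from a $d$-ary cloning system on a family of groups $(G_n)_{n\in\N}$, a device due to Witzel--Zaremsky \cite{WZ} and Skipper--Zaremsky \cite{SZ}. Among them are the Higman--Thompson groups $F_d$, $T_d$, $V_d$, the braided groups $bF_d$ and $bV_d$, and the R\"over--Nekrashevych groups.

Extending Jolissaint's theorem on $\vN(F)$ \cite{Jol}, Bashwinger and Zaremsky proved that $\vN(\Thomp_d(G_*))$ is a McDuff factor if the cloning system is fully compatible, slightly pure and uniform, and in addition is diverse or has all $G_n$ ICC \cite[Theorem~5.10]{BZ}. They asked whether full compatibility is needed, and whether ``$V$-like'' systems give non-inner amenable groups \cite[Questions~6.1 and~6.2]{BZ}. Bashwinger later showed that diversity alone gives ICC \cite{Bas}. DeBonis--de Santiago--Khan constructed McDuff crossed products, again for fully compatible, slightly pure, uniform systems \cite{DSK}. Non-inner amenability has been treated one family at a time: $T$ and $V$ in \cite{HO}, $T_d$ and $V_d$ in \cite{BZ2}, and R\"over--Nekrashevych groups in \cite[Theorem~6.8]{BD}. The braided case is listed as open in \cite{BZ2}.

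It turns out that the dividing line can be read off from the representation maps $\rho_n\colon G_n\to S_n$. Call the system \emph{peripheral} if one of the sets $\{1\}$, $\{n\}$, $\{1,n\}$ is preserved by $\rho_n(G_n)$, the same choice working for all $n\equiv 1\bmod (d-1)$. Slight purity is the choice $\{n\}$. We also relax diversity to ``weak diversity'' (Definition~\ref{def:diverse}), which holds for every diverse system and for every system whose group acts faithfully on the Cantor set. Our main result is a dichotomy:

\begin{main:dichotomy}
For a uniform, weakly diverse $d$-ary cloning system, $\Thomp_d(G_*)$ is ICC and the following are equivalent: (i) the system is peripheral; (ii) $\vN(\Thomp_d(G_*))$ is McDuff; (iii) $\vN(\Thomp_d(G_*))$ has property Gamma; (iv) $\Thomp_d(G_*)$ is inner amenable.
\end{main:dichotomy}

Each half of the dichotomy needs only one of the two hypotheses:

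\begin{main:mcduff}
For a uniform, peripheral $d$-ary cloning system and any $[F_d,F_d]\le H\le\Thomp_d(G_*)$, the pair $\vN(H)\subseteq\vN(\Thomp_d(G_*))$ has the relative McDuff property.
\end{main:mcduff}

\begin{main:non}
For a weakly diverse $d$-ary cloning system that is not peripheral, $\Thomp_d(G_*)$ is not inner amenable.
\end{main:non}

Together with Proposition~\ref{prop:ICC}, this answers the first of the two questions above, and it answers the second for all diverse systems. For instance $bV_d$ is not inner amenable.

One might hope that every diverse, peripheral system gives a McDuff factor. This is false, even for pure systems on finite abelian groups: the group may fail to be inner amenable, and the factor may have property Gamma without being McDuff (Example~\ref{ex:lamps}). Nevertheless, for amenable $G_n$ there is a complete answer that needs neither uniformity nor diversity. Let $\Thnorm$ be the normal closure of $[F_d,F_d]$ in $\Thomp_d(G_*)$.

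\begin{main:amenable}
Consider any $d$-ary cloning system with $\Thomp_d(G_*)$ ICC. Suppose that the $G_n$ are amenable, or more generally that $\Thomp_d(G_*)/\Thnorm$ is amenable.
\begin{enumerate}
\item $\vN(\Thomp_d(G_*))$ is McDuff if and only if no finite subset of $\Thnorm$ has virtually abelian centralizer in $\Thomp_d(G_*)$.
\item $\vN(\Thomp_d(G_*))$ has property Gamma if and only if $\Thomp_d(G_*)$ is inner amenable, if and only if no finite subset of $\Thnorm$ has trivial centralizer in $\Thomp_d(G_*)$.
\end{enumerate}
\end{main:amenable}

Some hypothesis is unavoidable in results of this kind, since the problem for unrestricted cloning systems contains the problem for all ICC groups (Example~\ref{ex:product}).

We borrow two recent ideas. Our analysis of invariant means adapts the recursive Hilbert space coloring from OpenAI's proof that $F$ is non-amenable \cite{OAI}. Our central sequences use the position of the minimum of independent random variables, as Jiang--Wu do for $\vN(F)$ \cite{JW}, building on Bruce--Geffen \cite{BG}. In both cases we prove what we need in full.

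Sections~\ref{sec:vN} and~\ref{sec:cloning} contain background on von Neumann algebras and cloning systems, and Section~\ref{sec:ICC} deals with the ICC property. Sections~\ref{sec:mcduff} and~\ref{sec:non} prove the two halves of the dichotomy, and Section~\ref{sec:amenable} proves Theorem~\ref{thrm:amenable}. We end with examples in Section~\ref{sec:examples} and questions in Section~\ref{sec:questions}.

\section{Group von Neumann algebras}\label{sec:vN}

All groups are countable. We write $\vN(G)$ for the von Neumann algebra of $G$, $\|\cdot\|_2$ for the norm given by the trace, $R$ for the hyperfinite $\II_1$ factor, and $M_2$ for $M_2(\C)$. Fix a free ultrafilter $\omega$ on $\N$, and write $M^\omega$ for the tracial ultrapower of $M$.

\begin{definition}[(Relative) McDuff]
A tracial von Neumann algebra $M$, not necessarily a factor, is \emph{McDuff} if $M\cong M\ot R$. If the isomorphism can be chosen to carry a subalgebra $P$ onto $P\ot R$, then $P\subseteq M$ has the \emph{relative McDuff property}.
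\end{definition}

A $\II_1$ factor $M$ with separable predual has \emph{property Gamma} if $M'\cap M^\omega\ne\C$, and it is McDuff exactly when $M'\cap M^\omega$ is non-abelian \cite{McD}.

A \emph{mean} on a set is a finitely additive probability measure defined on all subsets. We use ``almost every'' in the usual way, keeping in mind that only finitely many such conditions can be combined. An ICC group is \emph{inner amenable} if it has a conjugation-invariant mean other than the point mass at $1$. The following is Effros' argument \cite{Eff}; the case $H=\{1\}$ says that property Gamma implies inner amenability.

\begin{observation}\label{obs:effros}
If $H\le G$ has measure $1$ for every conjugation-invariant mean on $G$, then $\vN(G)'\cap\vN(G)^\omega\subseteq\vN(H)^\omega$.
\end{observation}

\begin{proof}
If $(a_n)$ represents an element of the left side of $2$-norm $1$, then, viewing $a_n$ in $\ell^2(G)$, the formula $S\mapsto\lim_\omega\|1_Sa_n\|_2^2$ defines a conjugation-invariant mean.
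\end{proof}

We also need the standard splitting argument, in a form valid for non-factors.

\begin{lemma}\label{lem:split}
Let $M$ be tracial with separable predual. Let $\psi_n\colon M_2\to M$ be unital $*$-homomorphisms with pairwise commuting images, such that $\|[z,\psi_n(b)]\|_2\to0$ for all $z\in M$ and $b\in M_2$. If $P\subseteq M$ contains all the images, then $P\subseteq M$ has the relative McDuff property.
\end{lemma}

\begin{proof}
Put $A_n=\psi_n(M_2)$. The expectations $\mathcal E_n(z)=\frac12\sum_{i,j}\psi_n(e_{ij})z\psi_n(e_{ji})$ onto $A_n'\cap M$ commute with each other and preserve $P$. Pass to a subsequence such that $\sum_n\|z-\mathcal E_n(z)\|_2<\infty$ for $z$ in a countable $\|\cdot\|_2$-dense set. Then the expectations $\prod_{n>k}\mathcal E_n$ tend pointwise to the identity as $k\to\infty$. The $A_n$ generate a copy of $R$, and an element of $P$ commuting with all $A_n$ for $n>k$ lies in the algebra generated by $A_1,\dots,A_k$ and $R'\cap P$. So $P$ is generated by $R$ and $R'\cap P$, and likewise for $M$. As $R$ is a factor and $M$ is tracial, $M=(R'\cap M)\ot R$ and $P=(R'\cap P)\ot R$. Now use $R\cong R\ot R$.
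\end{proof}

\section{Cloning systems}\label{sec:cloning}

Fix $d\ge2$. We follow \cite{SZ,BZ}. Cloning maps are written on the right and composed from left to right.

\begin{definition}[$d$-ary cloning system]
A \emph{$d$-ary cloning system} consists of groups $G_n$, homomorphisms $\rho_n\colon G_n\to S_n$, and injective functions $\clone_k^n\colon G_n\to G_{n+d-1}$ for $1\le k\le n$, subject to:
\begin{itemize}
\item[(C1)] $(gh)\clone_k^n=(g)\clone^n_{\rho_n(h)k}(h)\clone_k^n$;
\item[(C2)] $\clone_\ell^n\circ\clone_k^{n+d-1}=\clone_k^n\circ\clone_{\ell+d-1}^{n+d-1}$ for $k<\ell$;
\item[(C3)] outside $\{k,\dots,k+d-1\}$, the permutation $\rho_{n+d-1}((g)\clone_k^n)$ agrees with the one obtained from $\rho_n(g)$ by replacing the $k$th strand by $d$ parallel strands.
\end{itemize}
\end{definition}

By a \emph{tree} we mean a finite rooted $d$-ary tree, whose vertices are words in $\{0,\dots,d-1\}$. Its number of leaves is $1$ modulo $d-1$, and from now on the index $n$ in $G_n$ is always of this form. We write $T_k$ for $T$ with a caret added to its $k$th leaf.

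Consider triples $(T,g,U)$, where $T$ and $U$ have $n$ leaves and $g\in G_n$. An \emph{expansion} of a triple is the result of finitely many moves of the form
\[
(T,g,U)\rightsquigarrow(T_{\rho_n(g)k},(g)\clone_k^n,U_k).
\]
Two triples are equivalent if they have a common expansion. The classes $[T,g,U]$ form the group $\Thomp=\Thomp_d(G_*)$, with $[T,g,U][U,h,W]=[T,gh,W]$. Each map $g\mapsto[T,g,T]$ embeds $G_n$ in $\Thomp$, and we call its image $G_T$. The elements $[T,U]:=[T,1,U]$ form a copy of $F_d$.

\subsection{The action on the Cantor set}

Without full compatibility there need not be a map $\Thomp\to V_d$, but $\Thomp$ still acts on $\Cantor=\{0,\dots,d-1\}^\N$. Given $(T,g,U)$, pair the $k$th leaf $u$ of $U$ with the $\rho_n(g)k$-th leaf $u'$ of $T$. By (C3), expanding at $u$ does not change the pairing of the other leaves, so it pairs the children of $u$ with those of $u'$. Hence there is an automorphism $a$ of the infinite rooted $d$-ary tree such that $uw$ is paired with $u'a(w)$ in every expansion having $uw$ as a leaf. Let $[T,g,U]$ act on the \emph{cone} $u\Cantor$ by $u\xi\mapsto u'a(\xi)$. This does not depend on the representative, and is an action because the $\rho_n$ are homomorphisms. On $F_d$ it is the usual faithful action, which preserves the lexicographic order.

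The \emph{ends} are the points $\xi_-=000\cdots$ and $\xi_+=(d-1)(d-1)\cdots$.

\begin{definition}[Peripheral]
The system is \emph{peripheral} if some non-empty subset of $\{\xi_-,\xi_+\}$ is $\Thomp$-invariant.
\end{definition}

This agrees with the definition in the introduction. Indeed, $[T,g,U]$ maps the $k$th leaf cone of $U$ onto the $\rho_n(g)k$-th leaf cone of $T$, the ends lie in the first and last cones, and expanding makes all these cones arbitrarily small.

Let $\Thkern$ be the kernel of the action, and put $K_T=\Thkern\cap G_T$. Then $K_T=\{[T,g,T]\mid g\in K_n\}$ for a normal subgroup $K_n$ of $G_n$ that does not depend on $T$. If $[T,g,U]$ acts trivially then it preserves each leaf cone of $U$, so $T=U$. It follows that
\begin{equation}\label{eq:K}
\begin{gathered}
\Thkern=\bigcup_TK_T,\qquad K_T\le K_{T'}\text{ if }T\subseteq T',\\
xK_Ux^{-1}=K_T\text{ if }x=[T,g,U].
\end{gathered}
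\end{equation}

\subsection{The subgroup $F_d$}

We use that $F_d$ is torsion-free and generated by $d$ elements, and that $F_d':=[F_d,F_d]$ is infinite and simple \cite[Section~4]{Bro}. For a word $u$ and $f\in F_d$, let $f^{(u)}\in F_d$ act by $u\xi\mapsto uf(\xi)$ on $u\Cantor$ and trivially elsewhere. These elements form a subgroup $F(u)\cong F_d$. It commutes with the pointwise stabilizer $F^\perp(u)$ of $u\Cantor$ in $F_d$. We say that $f$ \emph{carries} $u$ to $u'$ if $f(u\xi)=u'\xi$ for all $\xi$. For $r\ge2$ put
\[
\Mid_r=\Cantor\setminus(0^r\Cantor\cup(d-1)^r\Cantor),\qquad P_r=\{f\in F_d'\mid f\text{ is supported in }\Mid_r\}.
\]

Give each non-empty word one of $d+1$ \emph{types}. The words $0^j$ have type \emph{left} and the words $(d-1)^j$ have type \emph{right}. Every other word is called \emph{inner}, and its type is its digit sum modulo $d-1$. By induction on the number of carets, for $1<k<n$ the $k$th leaf of a tree with $n$ leaves has type $k-1\bmod(d-1)$. For a non-trivial tree $T$, let $\chi(T)\in\Z^{d+1}$ count the non-root carets of $T$ according to the type of their top vertex.

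Call a word \emph{good} if it is inner of type $0$, and call two words \emph{separated} if some point of $\Cantor$ lies strictly between their cones. The next facts are standard.

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item The formula $\chi([T,U])=\chi(T)-\chi(U)$ defines a homomorphism from $F_d$ onto the group of vectors with coordinate sum $0$. Its kernel is $F_d'$.
\item Any separated pair of good words $u<v$ is carried to any other such pair by an element of $F_d$.
\item If $u$ is good and $r\ge2$, then some element of $F_d$ maps $\Mid_r$ into $u\Cantor$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Corresponding leaves of $T$ and $U$ have the same type, so $\chi$ is well defined, and it is clearly a homomorphism. The elements $[T_k,T_\ell]$ show that the image is as stated. This image is isomorphic to $\Z^d$ and $F_d$ has $d$ generators, so the kernel is $F_d'$.

(2) For each pair choose a tree having it among its leaves. In each of the three gaps, the numbers of leaves of the two trees are positive and congruent modulo $d-1$. Add carets to make them equal.

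(3) The set $\Mid_r$ lies between the good words $0^r(d-1)$ and $(d-1)^r0$. Carry these to two separated good words with prefix $u$.
\end{proof}

\section{Cloning systems and ICC}\label{sec:ICC}

Recall that the system is \emph{diverse} if $\bigcap_{k=1}^n(G_n)\clone_k^n=\{1\}$ for all large $n$. We need less.

\begin{definition}[Weakly diverse]\label{def:diverse}
The system is \emph{weakly diverse} if $\bigcap_{k=1}^n(K_n)\clone_k^n=\{1\}$ for infinitely many $n\equiv1\bmod(d-1)$.
\end{definition}

For words $u,v$ with disjoint cones, let $\Thkern(u,v)$ be the directed union of the $K_T$ over all trees $T$ having both $u$ and $v$ as leaves. For $r\ge2$ let $T^r$ be the complete tree of depth $r$, which has leaves of every type, and put
\[
J_r=\{[T^r_k,T^r_2]\mid 1\le k\le d^r\}\subseteq F_d.
\]
The following lemma is the only place where diversity is used. Its point is that the fixed finite set $J_r$ can test all $n$ cloning maps, however large $n$ is.

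\begin{lemma}\label{lem:test}
Suppose that the system is weakly diverse and $r\ge2$. If $x\in\Thomp$ commutes with $P_r$, and $exe^{-1}\in\Thkern(0^r,(d-1)^r)$ for all $e\in J_r$, then $x=1$.
\end{lemma}

\begin{proof}
Choose $T\supseteq T^r$, with the same first and last leaves as $T^r$, such that $K_T$ contains all the $exe^{-1}$. After adding carets at inner leaves we may assume that its number of leaves $n$ is one of those in Definition~\ref{def:diverse}.

Let $1\le k\le n$ and put $f=[T_k,T_2]$. Choose $j$ such that the $j$th leaf of $T^r$ has the same type as the $k$th leaf of $T$, and put $e=[T^r_j,T^r_2]$. Then $\chi(e)=\chi(f)$. On $0^r\Cantor$, both $e$ and $f$ carry $0^r$ to $0^{r+1}$ if $k=1$, and both are the identity otherwise. They likewise agree on $(d-1)^r\Cantor$. So $e^{-1}f\in P_r$, and hence for some $g_k\in K_n$ we have
\[
fxf^{-1}=exe^{-1}=[T,g_k,T]=[T_k,(g_k)\clone_k^n,T_k].
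\]
Thus $x=[T_2,(g_k)\clone_k^n,T_2]$. The element $(g_k)\clone_k^n$ is therefore independent of $k$, so it is trivial by the choice of $n$.
\end{proof}

\begin{observation}\label{obs:fix}
If $x\in\Thomp$ commutes with $P_r$, then $x$ fixes $\Mid_r$ pointwise.
\end{observation}

\begin{proof}
Otherwise $x$ moves some cone $u\Cantor\subseteq\Mid_r$ off itself, and then it commutes with no non-trivial element of $F(u)'\le P_r$.
\end{proof}

For diverse systems the next result is due to Bashwinger \cite{Bas}.

\begin{proposition}\label{prop:ICC}
If the system is weakly diverse, or if all the $G_n$ are ICC, then $\Thomp$ is ICC.
\end{proposition}

\begin{proof}
Let $x$ have finite conjugacy class. Since $F_d'$ has no proper subgroup of finite index, $x$ commutes with $F_d'$. By Observation~\ref{obs:fix} and continuity, $x\in\Thkern$. So $x$ lies in some $G_T$, which finishes the proof if the $G_n$ are ICC. In the weakly diverse case, choose $r$ so large that $K_{T^r}$ contains all conjugates of $x$, and apply Lemma~\ref{lem:test}.
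\end{proof}

\section{McDuff factors}\label{sec:mcduff}

\begin{definition}[Uniform]
The system is \emph{uniform} if for all $k\le n$ the map $\clone_k^n\circ\clone_\ell^{n+d-1}$ is the same for all $k\le\ell\le k+d-1$. It is \emph{uniform at $\xi_-$} if this holds whenever $k=1$, and \emph{uniform at $\xi_+$} if it holds whenever $k=n$.
\end{definition}

Let $\mu$ be the \emph{mirror} automorphism of the infinite tree, which replaces each letter $i$ by $d-1-i$. It normalizes $F_d$. The next lemma says that in the presence of uniformity, full compatibility can fail only through $\mu$.

\begin{lemma}\label{lem:mirror}
Suppose that the system is uniform at an end $\xi$. Let $x=[T,g,U]$, let $u$ be the leaf of $U$ that is a prefix of $\xi$, and write the action of $x$ on $u\Cantor$ as $u\eta\mapsto u'a(\eta)$. Then $a\in\{1,\mu\}$, and $xf^{(u)}x^{-1}=(afa^{-1})^{(u')}$ for all $f\in F_d$.
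\end{lemma}

\begin{proof}
Take $\xi=\xi_-$; for $\xi_+$, count indices from the right instead. Write $\clone_1^{[r]}$ for the $r$-fold iterate of cloning at the index $1$. We claim that
\[
\clone_1^{[r]}\circ\clone_\ell=\clone_1^{[r+1]}\qquad\text{for }1\le\ell\le1+r(d-1).
\]
This is trivial for $r=0$. For $r\ge1$ and $\ell\le d$ it is uniformity. For $\ell>d$, axiom (C2) turns the left side into $\clone_1^{[r-1]}\circ\clone_{\ell-d+1}\circ\clone_1$, and induction applies.

Put $g_r=(g)\clone_1^{[r]}$. By the claim, for every tree $S$ with $r$ carets we have
\[
x=[T\cup u'a(S),\,g_r,\,U\cup uS].
\]
Using this for two such trees $S$ and $S'$ gives $x[S,S']^{(u)}x^{-1}=[a(S),a(S')]^{(u')}$. So it remains to show that $a\in\{1,\mu\}$.

Let $r\ge2$ and $p=1+r(d-1)$. The map $a$ sends the $i$th leaf of $S$ to the $\sigma(i)$th leaf of $a(S)$, where $\sigma\in S_p$ is determined by $g_r$ and so is independent of $S$. Each block $I_i=\{i,\dots,i+d-1\}\subseteq\{1,\dots,p\}$ indexes the leaves of a caret in some such $S$. Hence $\sigma$ permutes the blocks. Since $|I_i\cap I_j|=d-1$ exactly when $|i-j|=1$, it either fixes each block or reverses their order. The blocks separate points, because $p\ge2d-1$, so $\sigma$ is the identity or the reversal. Taking for $S$ the complete trees, we see that $a$ preserves or reverses the order on each level of depth at least $2$. The choice at one level determines it at all previous levels, so $a\in\{1,\mu\}$.
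\end{proof}

\begin{theorem}\label{thrm:mcduff}
For a uniform, peripheral $d$-ary cloning system and any $F_d'\le H\le\Thomp$, the pair $\vN(H)\subseteq\vN(\Thomp)$ has the relative McDuff property. It is enough to assume uniformity at each point of some non-empty $\Thomp$-invariant set of ends $\Omega$.
\end{theorem}

\begin{proof}
For $j\ge1$ define embeddings $F_d'\to F_d'$ by
\[
\iota_{\xi_-,j}(f)=f^{(0^j(d-1))},\qquad\iota_{\xi_+,j}(f)=(\mu f\mu)^{((d-1)^j0)}.
\]
Their images have pairwise disjoint supports. Let $x\in\Thomp$ and $\xi\in\Omega$, and take $u,u',a$ as in Lemma~\ref{lem:mirror}. The point $x\xi=u'a(\xi)$ is an end, so it equals $a(\xi)$ and has $u'$ as a prefix. The lemma therefore gives
\begin{equation}\label{eq:shift}
x\,\iota_{\xi,j}(f)\,x^{-1}=\iota_{x\xi,\,j+|u'|-|u|}(f)\qquad\text{for all }j>|u|\text{ and }f\in F_d'.
\end{equation}

Extend the $\iota_i$, for $i\in\Omega\times\N$, to the $\II_1$ factor $\vN(F_d')$. Inside this factor fix a unital copy of $M_2$, and a self-adjoint element $t$ commuting with it and uniformly distributed on $[0,1]$. The $t_i=\iota_i(t)$ are commuting, independent, identically distributed random variables, and they commute with every $\iota_{i'}(M_2)$. For a finite set $W\subseteq\Omega\times\N$ and $i\in W$, let $p_i^W$ be the projection corresponding to the event that $t_i$ is the smallest of the variables indexed by $W$. These projections sum to $1$, and each has trace $1/|W|$. So
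\[
\psi_W(b)=\sum_{i\in W}p_i^W\iota_i(b)
\]
defines a unital $*$-homomorphism $M_2\to\vN(F_d')$. The elements $\psi_W(b)$ and $\psi_{W'}(b)$ agree after multiplication by the projection $\sum_{i\in W\cap W'}p_i^{W\cup W'}$. Hence
\begin{equation}\label{eq:window}
\|\psi_W(b)-\psi_{W'}(b)\|_2\le2\|b\|\left(\frac{|W\triangle W'|}{|W\cup W'|}\right)^{1/2}.
\end{equation}

Let $W_n=\Omega\times\{2^n+1,\dots,2^{n+1}\}$. These sets are disjoint, so the $\psi_{W_n}$ have commuting images. For fixed $x$ and large $n$, \eqref{eq:shift} gives $x\psi_{W_n}(b)x^{-1}=\psi_{W_n'}(b)$, with $|W_n\triangle W_n'|$ bounded independently of $n$. By \eqref{eq:window}, $\psi_{W_n}(b)$ asymptotically commutes with every element of $\Thomp$, and so with every element of $\vN(\Thomp)$. Now apply Lemma~\ref{lem:split}.
\end{proof}

By Proposition~\ref{prop:ICC}, this contains \cite[Theorem~5.10]{BZ} with full compatibility deleted from its hypotheses.

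\section{Non-inner amenability}\label{sec:non}

\subsection{Invariant means}

We need to know that a conjugation-invariant mean lives on the centralizer of $P_r$. The tool is the following.

\begin{cit}\cite{BS}\label{cit:BS}
Let $\mathbb B$ be the closed unit ball of an infinite dimensional real Hilbert space. There are $L,\delta>0$ and an $L$-Lipschitz map $\Phi\colon\mathbb B\to\mathbb B$ with $\|\Phi(z)-z\|\ge\delta$ for all $z\in\mathbb B$.
\end{cit}

In \cite{OAI} this map is used to color dyadic partitions recursively. The same method has been applied to finite subsets of the interval \cite{Jus,JW}, and through them to the conjugation action of $F$ on itself \cite{JW}. There the recursion terminates because a cardinality decreases. Below we use the mass of an orbit instead. The variance computation in Step~3 is that of \cite{OAI}.

\begin{lemma}\label{lem:means}
Let $F_d$ act on a set $Y$ with an invariant mean $m$, and let $r\ge2$. Then almost every $y\in Y$ is fixed by $P_r$.
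\end{lemma}

\begin{proof}
For a good word $u$, put
\[
B_u=\{y\in Y\mid F(u)y\subseteq F^\perp(u)y\}.
\]
By Lemma~\ref{lem:F}(2) these sets are translates of one another, so they have a common measure $\beta$. The main task is to show that $\beta=1$.

Fix a good word $o$, an integer $D\ge2$, and pairwise separated good words $a_1,\dots,a_D$. Concatenations of good words are good. We have $B_o\subseteq B_{oa_1}\cap B_{oa_2}$, so $m(B_{oa_1}\triangle B_{oa_2})=0$. By Lemma~\ref{lem:F}(2), $m(B_u\triangle B_v)=0$ for all separated good words $u,v$. Hence $B=\bigcup_{i,j}B_{a_ia_j}$ has measure $\beta$. By Day's convexity argument there is a net of finitely supported probability measures $\nu$ on $Y$ with $\nu(B)\to\beta$ and $\|f\nu-\nu\|_1\to0$ for all $f\in F_d$. All limits below are along this net.

\smallskip
\emph{Step 1: a coloring.} Let $Q$ be the set of $F^\perp(o)$-orbits in $Y$. For good $u$ choose $t_u\in F_d$ carrying $u$ to $o$, and put
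\[
q_u(y)=t_uF^\perp(u)y=F^\perp(o)t_uy\in Q.
\]
This is independent of the choice of $t_u$. Therefore
\begin{equation}\label{eq:equiv}
q_{u'}(fy)=q_u(y)\quad\text{whenever $f$ carries $u$ to $u'$.}
\end{equation}
For $q\in Q$ put $q^j=q_{oa_j}(y)$, where $y\in q$. This is well defined since $F^\perp(o)\le F^\perp(oa_j)$. Applying \eqref{eq:equiv} to $t_u$ gives $q_u(y)^j=q_{ua_j}(y)$.

Call $q$ \emph{active} if $\nu(q^j)>\nu(q)$ for all $j$. As $\nu$ takes finitely many values, we can define $c\colon Q\to\mathbb B$ by downward induction on $\nu(q)$:
\[
c(q)=\Phi\Big(\frac1D\sum_{j=1}^Dc(q^j)\Big)\text{ if $q$ is active},\qquad c(q)=0\text{ otherwise}.
\]
Let $A$ be the set of $y$ such that $q_{a_1}(y),\dots,q_{a_D}(y)$ are all active. Both $c$ and $A$ depend on $\nu$.

\smallskip
\emph{Step 2: $\nu(A\cup B)\to1$.} For $f\in F_d$ and good $v$, summing over the $F^\perp(v)$-orbits $O$ gives $\sum_O|\nu(fO)-\nu(O)|\le\|f\nu-\nu\|_1$. So for $y$ outside a set of $\nu$-measure at most $4\|f\nu-\nu\|_1$,
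\begin{equation}\label{eq:ratio}
0<\tfrac34\nu(F^\perp(v)y)\le\nu(fF^\perp(v)y)\le\tfrac54\nu(F^\perp(v)y).
\end{equation}
We use this for a fixed finite list of pairs $(f,v)$, so the exceptional set has measure tending to $0$.

Let $y\notin A$ be non-exceptional. There are $u=a_i$ and $j$ with $\nu(q_{ua_j}(y))\le\nu(q_u(y))$. By \eqref{eq:ratio} for $(t_u,u)$ and $(t_{ua_j},ua_j)$,
\[
\nu(F^\perp(ua_j)y)\le\tfrac53\nu(F^\perp(u)y).
\]
Choose $k\ne j$, and let $g$ belong to a fixed finite generating set of $F(ua_k)$. Then $g$ lies in $F^\perp(ua_j)$ and commutes with $F^\perp(u)$. So $F^\perp(u)y$ and $gF^\perp(u)y$ are $F^\perp(u)$-orbits contained in $F^\perp(ua_j)y$. If they were distinct, then by \eqref{eq:ratio} for $(g,u)$ their total mass would be at least $\frac74\nu(F^\perp(u)y)$. This is impossible, since $\frac74>\frac53$. Thus $F(ua_k)$ preserves the orbit $F^\perp(u)y$. As this orbit lies in $F^\perp(ua_k)y$, we get $y\in B_{ua_k}\subseteq B$.

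\smallskip
\emph{Step 3: $\limsup\nu(A)\le4L^2/(\delta^2D)$.} Define functions $Y\to\mathbb B$ by
\[
X_u=c\circ q_u,\qquad Z=\frac1D\sum_kX_{a_k},\qquad Z_i=\frac1D\sum_jX_{a_ia_j}.
\]
By \eqref{eq:equiv} and Lemma~\ref{lem:F}(2), for all separated good words $u,v$ we have
\[
\int\langle X_u,X_v\rangle\,d\nu-\int\langle X_{a_1},X_{a_2}\rangle\,d\nu\longrightarrow0.
\]
Each of $\|Z\|^2$, $\|Z_i\|^2$ and $\langle Z_i,Z\rangle$ is an average of $D^2$ inner products. Of these, $D^2-D$ come from separated pairs, and the other $D$ have absolute value at most $1$. The contributions of the separated pairs to $\|Z_i-Z\|^2$ cancel in the limit, so
\[
\limsup\int\|Z_i-Z\|^2\,d\nu\le4/D.
\]
On $A$ we have $X_{a_i}=\Phi(Z_i)$ for all $i$, and hence
\[
\delta^2\le\|Z-\Phi(Z)\|^2=\Big\|\frac1D\sum_i\big(\Phi(Z_i)-\Phi(Z)\big)\Big\|^2\le\frac{L^2}D\sum_i\|Z_i-Z\|^2.
\]
Integrating proves the bound. With Step~2 it gives $\beta\ge1-4L^2/(\delta^2D)$. Since $D$ was arbitrary, $\beta=1$.

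\smallskip
\emph{Step 4: fixed points.} Apply what we have proved both to the given action and to the action $(f,y)\mapsto f^{(o)}y$. For almost every $y$ we get
\[
F(o)y\subseteq F^\perp(o)y\qquad\text{and}\qquad F(oo)y\subseteq(F(o)\cap F^\perp(oo))y.
\]
For such $y$ and any $g,h\in F(oo)$, there are $g'\in F^\perp(o)$ and $h'\in F(o)\cap F^\perp(oo)$ such that $g'g$ and $h'h$ fix $y$. The groups $F(oo)$, $F^\perp(o)$ and $F(o)\cap F^\perp(oo)$ have pairwise disjoint supports, so $[g,h]=[g'g,h'h]$ fixes $y$. Thus almost every $y$ is fixed by $F(oo)'$.

The elements of $F_d$ that fix almost every point form a normal subgroup, which by simplicity must now contain $F_d'$. Since $F(oo)/F(oo)'\cong\Z^d$, the group $F(oo)\cap F_d'$ is generated by $F(oo)'$ and finitely many elements of $F_d'$. So almost every point is fixed by all of $F(oo)\cap F_d'$. By Lemma~\ref{lem:F}(3) this group contains a conjugate of $P_r$, and the result follows from the invariance of $m$.
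\end{proof}

\subsection{Non-peripheral systems}

\begin{theorem}\label{thrm:non}
For a weakly diverse $d$-ary cloning system that is not peripheral, $\Thomp$ is not inner amenable.
\end{theorem}

\begin{proof}
The orbit of each end contains a point that is not an end, and so is infinite by Lemma~\ref{lem:F}(3). A group is never a finite union of cosets of subgroups of infinite index \cite{Neu}. Hence there is $s\in\Thomp$ such that neither $s\xi_-$ nor $s\xi_+$ is an end. For large $r$ we can write $s=[S,h,T^r]$, where the leaves $0^r$ and $(d-1)^r$ are paired with inner leaves $u$ and $v$ of $S$. Fix such an $r$.

Let $T^*$ be $S$ with a caret added to its first leaf. For each residue $i$ modulo $d-1$, this caret has an inner leaf $w_i$ of type $i$. Choose $r'\ge r$ such that $\Mid_{r'}$ contains the cones of $u$, $v$ and all the $w_i$.

Let $m$ be a conjugation-invariant mean on $\Thomp$. By Lemma~\ref{lem:means}, for almost every $x$ both $x$ and $sxs^{-1}$ commute with $P_{r'}$. By Observation~\ref{obs:fix}, such an $x$ fixes $\Mid_{r'}\cup s^{-1}\Mid_{r'}=\Cantor$ pointwise, so $x\in\Thkern$.

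We claim that such an $x$ lies in $\Thkern(u,v)$. Among the trees $T\supseteq T^*$ with $x\in K_T$, choose one with the fewest carets at or below $u$ and $v$. Suppose there is such a caret. Take a lowest one, say of type $i$, and move it to the leftmost leaf of $T$ at or below $w_i$, which also has type $i$. Call the resulting tree $T'$; it contains $T^*$. We have $\chi(T')=\chi(T)$, and $[T',T]$ is supported in the smallest interval containing the cones at the old and new positions of the caret. So $[T',T]\in P_{r'}$. By \eqref{eq:K},
\[
x=[T',T]\,x\,[T',T]^{-1}\in K_{T'},
\]
contradicting minimality. This proves the claim.

Next, $s^{-1}\Thkern(u,v)s\le\Thkern(0^r,(d-1)^r)$. Indeed, if $T\supseteq S$ has $u$ and $v$ as leaves, then $s=[T,h',U]$ for a tree $U$ having $0^r$ and $(d-1)^r$ as leaves, and $s^{-1}K_Ts=K_U$. By invariance of $m$, the subgroup $\Thkern(0^r,(d-1)^r)$ has measure $1$, and so do its conjugates. Since $J_r$ is finite and $P_r\le P_{r'}$, almost every $x$ satisfies the hypotheses of Lemma~\ref{lem:test}. Hence $m(\{1\})=1$.
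\end{proof}

\begin{theorem}\label{thrm:dichotomy}
For a uniform, weakly diverse $d$-ary cloning system, $\Thomp$ is ICC and the following are equivalent: (i) the system is peripheral; (ii) $\vN(\Thomp)$ is McDuff; (iii) $\vN(\Thomp)$ has property Gamma; (iv) $\Thomp$ is inner amenable.
\end{theorem}

\begin{proof}
The group is ICC by Proposition~\ref{prop:ICC}. Theorem~\ref{thrm:mcduff} gives (i)$\Rightarrow$(ii), Section~\ref{sec:vN} gives (ii)$\Rightarrow$(iii)$\Rightarrow$(iv), and Theorem~\ref{thrm:non} gives (iv)$\Rightarrow$(i).
\end{proof}

\section{Cloning systems on amenable groups}\label{sec:amenable}

We now drop both uniformity and diversity. Recall that $\Thnorm$ is the normal closure of $F_d'$ in $\Thomp$.

\begin{lemma}\label{lem:quotient}
If all the $G_n$ are amenable, then so is $\Thomp/\Thnorm$.
\end{lemma}

\begin{proof}
For each $n$ fix a tree $W$ with $n$ leaves, and let $Y_n=\Thomp/\Thnorm G_W$. The group $\Thomp/\Thnorm$ acts on $Y_n$ with amenable stabilizers. So it suffices to show that $\bigoplus_n\ell^2(Y_n)$ has almost invariant vectors. For a tree $T$ with $n$ leaves let $y_T\in Y_n$ be the coset of $[T,W]$, and let $\Sigma_n$ be the finite set of all the $y_T$. Note that $[U,g,T]y_T=y_U$.

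Fix $x=[U,g,S]\in\Thomp$, where $S$ has leaves of every type. Let $\Sigma_n'=\{y_T\mid T\supseteq S\}\subseteq\Sigma_n$, so that $x\Sigma_n'\subseteq\Sigma_n$. Let $c$ be the coordinate sum of $\chi(S)$. For each type $i$, with basis vector $\mathbf e_i$, choose $f_i\in F_d$ with $\chi(f_i)=\chi(S)-c\mathbf e_i$.

If $n$ is large, then for every tree $T$ with $n$ leaves some coordinate of $\chi(T)$, say the $i$th, is at least $c$. Every tree containing $S$ has leaves of every type, so by adding carets to $S$ one at a time we find $T'\supseteq S$ with $\chi(T')=\chi(S)+\chi(T)-c\mathbf e_i$. Then $T'$ has $n$ leaves and $f_i^{-1}[T',T]\in F_d'$, so $f_iy_T=y_{T'}$. Thus $\Sigma_n\subseteq\bigcup_if_i^{-1}\Sigma_n'$, and
\[
|x\Sigma_n\cap\Sigma_n|\ge|\Sigma_n'|\ge|\Sigma_n|/(d+1)\qquad\text{for all large }n.
\]
In an ultraproduct of the $\ell^2(Y_n)$, the normalized indicator functions of the $\Sigma_n$ therefore define a unit vector $\eta$ with $\langle x\eta,\eta\rangle\ge1/(d+1)$ for all $x$. The vector of least norm in the closed convex hull of $\Thomp\eta$ is then non-zero and invariant, as required.
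\end{proof}

We need three results from the literature. Write $\Delta(C)$ for the subgroup of elements of a group $C$ whose conjugacy class is finite.

\begin{cit}\cite{Kan,Con}\label{cit:type}
The algebra $\vN(C)$ is of type $\II_1$ unless $\Delta(C)$ has finite index in $C$ and finite commutator subgroup. If $\vN(C)$ is of type $\II_1$ and $C$ is amenable, then $\vN(C)$ is the tensor product of its center with $R$.
\end{cit}

\begin{cit}\cite[Theorem~A]{SW}\label{cit:SW}
Every action $\alpha$ of a countable amenable group on a McDuff von Neumann algebra $B$ with separable predual is cocycle conjugate to $\alpha\otimes\mathrm{id}_R$. In particular, if $B$ is tracial, there are unital $*$-homomorphisms $\psi_n\colon M_2\to B$ with $\|\alpha_g(\psi_n(b))-\psi_n(b)\|_2\to0$ for all $g$ and $b$.
\end{cit}

\begin{cit}\cite{Sch}\label{cit:Sch}
A measure preserving action of a countable amenable group on an atomless standard probability space has an asymptotically invariant sequence of sets whose measures are bounded away from $0$ and $1$.
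\end{cit}

\begin{theorem}\label{thrm:amenable}
Consider any $d$-ary cloning system with $\Thomp$ ICC. Suppose that the $G_n$ are amenable, or more generally that $\Thomp/\Thnorm$ is amenable.
\begin{enumerate}
\item $\vN(\Thomp)$ is McDuff if and only if no finite subset of $\Thnorm$ has virtually abelian centralizer in $\Thomp$.
\item $\vN(\Thomp)$ has property Gamma if and only if $\Thomp$ is inner amenable, if and only if no finite subset of $\Thnorm$ has trivial centralizer in $\Thomp$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:quotient}, $\Thomp/\Thnorm$ is amenable in either case. Put $M=\vN(\Thomp)$. Exhaust $\Thnorm$ by finite sets $E_1\subseteq E_2\subseteq\cdots$, and let $C_k$ be the centralizer of $E_k$ in $\Thomp$. It is enough to consider these centralizers, and we may discard finitely many $k$ at any time.

\smallskip
\emph{Necessity.} Let $m$ be a conjugation-invariant mean. The elements whose centralizer has measure $1$ form a normal subgroup, which contains $F_d'=\bigcup_rP_r$ by Lemma~\ref{lem:means}. So $m(C_k)=1$ for all $k$. If some $C_k$ is trivial, then $\Thomp$ is not inner amenable, and $M$ does not have property Gamma. In general, Observation~\ref{obs:effros} gives
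\[
M'\cap M^\omega\subseteq\vN(C_k)'\cap\vN(C_k)^\omega.
\]
If $C_k$ is virtually abelian, then $\vN(C_k)$ is a finite direct sum of matrix algebras over abelian algebras. The right side is then abelian, so $M$ is not McDuff.

\smallskip
\emph{Sufficiency.} Call a decreasing sequence of subgroups $D_k\le C_k$ \emph{admissible} if for all $x\in\Thomp$ and all $k$ there is $\ell$ with $xD_\ell x^{-1}\le D_k$. The sequences $(C_k)$ and $(C_k\cap\Thnorm)$ are admissible. If an admissible sequence has a finite term, then it stabilizes at a finite normal subgroup of $\Thomp$, and so is eventually trivial. For any admissible sequence, the algebra
\[
A=\bigcap_k\vN(D_k)^\omega\subseteq M^\omega
\]
is normalized by $\Thomp$ and commutes with $\Thnorm$. So it carries a trace-preserving action of $\Thomp/\Thnorm$.

We consider two cases. In the first we show that $M$ is McDuff. In the second we show that some $C_k$ is virtually abelian, and that $M$ has property Gamma unless some $C_k$ is trivial. This will prove both (1) and (2).

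\smallskip
\emph{Case 1: every $\vN(C_k)$ is of type $\II_1$.} We first find an admissible sequence such that each $\vN(D_k)$ has an asymptotically central sequence of unital copies of $M_2$. If the $C_k$ are eventually amenable, take $D_k=C_k$ and use Citation~\ref{cit:type}. Otherwise take $D_k=C_k\cap\Thnorm$. These groups are non-amenable, so by Citation~\ref{cit:type} each $\vN(D_\ell)$ is of type $\II_1$ and contains a unital copy of $M_2$. This copy commutes with $E_\ell$. As $D_k\le\Thnorm$, these copies are asymptotically central in $\vN(D_k)$ as $\ell\to\infty$.

Next we show that any countable family $a^1,a^2,\ldots\in A$ commutes with a unital copy of $M_2$ in $A$. Write $a^i=(a^i_n)$, and let $\mathcal E_k$ be the expectation onto $\vN(D_k)$. Let $k(n)$ be the largest $k\le n$ such that $\|a_n^i-\mathcal E_k(a_n^i)\|_2\le1/k$ for all $i\le k$, or $1$ if there is none. Then $k(n)\to\infty$ along $\omega$. Choose matrix units for a unital copy of $M_2$ in $\vN(D_{k(n)})$ that commute up to $1/n$ with $\mathcal E_{k(n)}(a^i_n)$ for all $i\le k(n)$. These define the required copy.

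Now put $B_0=\C$. Let $B_{j+1}$ be generated by $B_j$ and the $\Thomp$-conjugates of a unital copy of $M_2$ in $A$ that commutes with $B_j$. The algebra $B$ generated by all the $B_j$ is $\Thomp$-invariant and has separable predual, and it is McDuff by Lemma~\ref{lem:split}. Citation~\ref{cit:SW} gives contractions $v\in B\subseteq M^\omega$, with $\|[v,v^*]\|_2=1$, that almost commute with any given finite subset of $\Thomp$. Taking suitable terms of representing sequences, we get a central sequence $(v_n)$ in $M$ with $\|[v_n,v_n^*]\|_2\ge1/2$. So $M$ is McDuff.

\smallskip
\emph{Case 2: some $\vN(C_k)$ has a type I summand.} Then so do its unital von Neumann subalgebras, so we may assume that this holds for all $k$. By Citation~\ref{cit:type}, $D_k=\Delta(C_k)$ has finite index in $C_k$ and finite commutator subgroup. For any $H\le C_k$ we have $H\cap D_k\le\Delta(H)$, and hence
\[
[H:\Delta(H)]\le[H:H\cap D_k]\le[C_k:D_k].
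\]
In particular $[C_k:D_k]$ is non-increasing, and we may assume it is constant. Then equality holds above whenever $H\le C_k$ is conjugate to some $C_\ell$, and so $\Delta(H)\le D_k$ for such $H$. This shows that $(D_k)$ is decreasing and admissible. The finite groups $[D_k,D_k]$ then form an admissible sequence too, so they are eventually trivial. We may therefore assume that all $D_k$ are abelian, and all $C_k$ virtually abelian.

Suppose no $C_k$ is trivial. Then all $C_k$, and so all $D_k$, are infinite. Choosing a Haar unitary in each $\vN(D_n)$ gives a Haar unitary in the abelian algebra $A$. Its $\Thomp$-conjugates generate a diffuse abelian algebra with separable predual. By Citation~\ref{cit:Sch}, this algebra contains projections, with traces bounded away from $0$ and $1$, that almost commute with any given finite subset of $\Thomp$. As in Case~1 we obtain a non-trivial central sequence in $M$.
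\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Braided and R\"over--Nekrashevych groups]
The standard system on the braid groups is diverse \cite[Section~4.2]{BZ} and is not peripheral. So $bV_d$ is not inner amenable, and $\vN(bV_d)$ does not have property Gamma. This system is also uniform, so Theorem~\ref{thrm:dichotomy} applies to all of its subsystems. For $T_d$, $V_d$ and the R\"over--Nekrashevych groups every $K_n$ is trivial, so Theorem~\ref{thrm:non} recovers the results of \cite{HO,BZ2,BD} quoted in the introduction.
\end{example}

\begin{example}[Mirrors]
The R\"over--Nekrashevych system of the self-similar group $\{1,\mu\}$ is uniform and weakly diverse, but not fully compatible. The same is true of the subsystems giving the stabilizer of $\xi_+$ and the stabilizer of $\{\xi_-,\xi_+\}$. By Theorem~\ref{thrm:dichotomy} both stabilizers yield McDuff factors. The second subsystem is not slightly pure either.
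\end{example}

\begin{example}[Direct products with injective endomorphisms]
Let $G$ be amenable, with injective endomorphisms $\phi_1,\dots,\phi_d$. Take $G_n=G^n$ with $\rho_n$ trivial, and let $\clone_k^n$ replace the entry $g_k$ by $\phi_1(g_k),\dots,\phi_d(g_k)$. This system is not uniform in general, so it is not covered by \cite[Theorem~5.10]{BZ}. The elements $[T,(g_1,\dots,g_{n-1},1),U]$ for which $T$ and $U$ have the same last leaf form a normal subgroup containing $F_d'$, and hence containing $\Thnorm$. Each of them commutes with $F((d-1)^j)$ for large $j$. By Theorem~\ref{thrm:amenable}, $\vN(\Thomp)$ is a McDuff factor whenever $\Thomp$ is ICC. This holds for instance if $\bigcap_i\phi_i(G)=\{1\}$ \cite[Section~4.1]{BZ}.
\end{example}

\begin{example}[Uniformity is needed]\label{ex:lamps}
Let $G_n$ be the $\Z/2\Z$-vector space with a basis $\{\mathbf b_U\}$ indexed by the trees with $n$ leaves. Let $\rho_n$ be trivial, and let $\clone_k^n$ be the linear map $\mathbf b_U\mapsto\mathbf b_{U_k}$. This is a peripheral cloning system. It is diverse, since for $n\ge2$ the images of $\clone_1^n$ and $\clone_2^n$ are spanned by disjoint sets of basis vectors. Sending $[T,\mathbf b_U,T]$ to the lamp at $[T,U]$ identifies $\Thomp$ with the regular wreath product $(\Z/2\Z)\wr F_d$.

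Fix $1\ne f\in F_d'$, and let $b$ be the sum of the lamps at $1$ and $f$. Then $b\in\Thnorm$, being the commutator of $f$ with a lamp. Since $F_d$ is torsion-free, an element commuting with $f$ has no lamps lit, and if it also commutes with $b$ then it is trivial. By Theorem~\ref{thrm:amenable}, $\Thomp$ is not inner amenable.

Now take the product of this system with the system on $\{0\}\times(\Z/2\Z)^{n-1}$ whose cloning maps repeat an entry $d$ times \cite[Example~5.12]{BZ}. The result is again peripheral and diverse. The abelian group $\Thkern$ gains a summand, namely the continuous functions $\Cantor\to\Z/2\Z$ vanishing at $\xi_-$. The centralizer of $\{f,b\}$ lies in this summand, so it is abelian. On the other hand, each element of $\Thnorm$ acts trivially near $\xi_+$, and so commutes with the indicator function of $(d-1)^j\Cantor$ for large $j$. By Theorem~\ref{thrm:amenable}, this factor has property Gamma but is not McDuff.
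\end{example}

\begin{example}[Diversity and amenability are needed]\label{ex:product}
Let $G$ be any ICC group, and put $G_n=G\times S_n$. Let the cloning maps be the identity on $G$ and the standard ones on $S_n$. This system is uniform and not peripheral, and $\Thomp=G\times V_d$. Since $V_d$ is not inner amenable, every conjugation-invariant mean gives $G$ measure $1$. By Observation~\ref{obs:effros}, $\vN(\Thomp)$ and $\vN(G)$ have the same central sequence algebra. Taking $G=S_\infty$ shows that weak diversity cannot be dropped from Theorem~\ref{thrm:non}. Taking $G$ free of rank $2$ shows that amenability cannot be dropped from Theorem~\ref{thrm:amenable}.
\end{example}

\section{Questions}\label{sec:questions}

\begin{question}[The remaining diverse systems]
The only diverse systems not covered by our theorems are peripheral, non-uniform, and have $\Thomp/\Thnorm$ non-amenable. The centralizer conditions of Theorem~\ref{thrm:amenable} are still necessary for them, by the same proof. What must be added to make these conditions sufficient? A test case is the system on $G^n$ with injective endomorphisms, for non-amenable $G$.
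\end{question}

\begin{question}[McDuff or prime?]
The factors $\vN(T_d)$ and $\vN(V_d)$ are prime \cite{DSK}. Is $\vN(\Thomp_d(G_*))$ prime for every diverse system that is not peripheral? In particular, is $\vN(bV)$ prime?
\end{question}

\end{document}
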